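\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\BS}{\mathcal{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Blow-up of the kinetic energy for a rough perturbation\\ of the Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
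\maketitle

\begin{abstract}
We study the unforced Navier--Stokes system on the three-dimensional torus with the circulation-preserving rough noise of Hofmanov\'a, Leahy and Nilssen, and show that Leray's global existence theorem fails for it. Every non-constant smooth initial velocity can be driven to infinite kinetic energy, in an arbitrarily short time, by a noise that is smooth in space and is a geometric rough path of every H\"older exponent below $1/2$ in time. This happens even among flows that do not depend on the third coordinate, and in that class the exponent $1/2$ is sharp. We also obtain blow-up of the energy with six fixed trigonometric vector fields and a geometric $p$-rough path, $p>5/2$, which is within the hypotheses of the original local existence theorem. The mechanism is a resonance between the noise and the mean velocity of the fluid.

\bigskip
MSC Classification Numbers: 35Q30, 35B44, 60L50, 60H15, 76D05.

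Key words: Rough paths, Navier--Stokes system, Lie transport, blow-up, enhanced dissipation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General motivation}

Hofmanov\'a, Leahy and Nilssen \cite{HLN} proposed to model the unresolved scales of a viscous fluid by adding a rough vector field $v$ to the velocity that transports circulation. On $\bT^3=\bR^3/(2\pi\bZ)^3$ their system is, up to the sign of $v$,
\begin{equation}\label{eq:NS}
\partial_t u+(u\cdot\nabla)u+(v\cdot\nabla)u+(\nabla v)u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
Here $\nu>0$, $((\nabla v)u)_i=\sum_j u_j\partial_i v_j$, and $v=\partial_tV$ is the time derivative of an irregular path of divergence-free vector fields. In \cite{HLN} this path has the form
\begin{equation}\label{eq:finite}
V_t=\sum_{k=1}^K\sigma_k z^k_t ,
\end{equation}
where $z$ lifts to a geometric $p$-rough path, $p\in[2,3)$. They proved global well-posedness in two dimensions and local existence in three.

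The first global question in three dimensions concerns the energy. For smooth $v$,
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}\int|u|^2+\nu\int|\nabla u|^2=-\int u\cdot(\nabla v)u .
\end{equation}
If $z$ has bounded variation, Gronwall's lemma bounds the energy. If $z$ is a Brownian motion, It\^o's formula bounds it in expectation. In both cases one obtains global weak solutions as in Leray's theory. Rough path theory usually converts results of this kind into estimates that hold path by path. One may therefore expect the energy to be bounded in terms of the initial datum and a rough path norm of the noise.

We show that there is no such bound. The energy can become infinite in finite time, and then there is no global Leray solution.

\subsection{Derivation of the mechanism}

The following heuristics explain the exponents; the proofs do not rely on them. It was stressed in \cite{HLN} that \eqref{eq:NS} does not conserve the mean velocity $U=\int u$. With $\xi=\nabla\times u$ one has $\dot U=\int v\times\xi$.

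Suppose that $U$ is large. A field $v$ that varies slowly in the frame moving with the fluid oscillates with frequency $|U|$ in the fixed frame. Its time integral has size $|v|/|U|$, and is therefore bounded in $C^\alpha$ as long as $|v|\lesssim|U|^{1-\alpha}$. So a fast fluid can experience a bounded rough path as a very large coherent drift.

Let $A$ be the size of the vorticity. The drift can produce vorticity by stretching, at the rate $\dot A\sim|v|$, and can accelerate the mean, at the rate $\dot U\sim|v|A$. This gives
\[
|U|\sim A^2,\qquad \dot A\sim A^{2-2\alpha},
\]
which explodes exactly when $\alpha<1/2$. In that range $|v|\gg A$, so the drift is also strong enough to cancel the self-advection of the fluid.

Finitely many vector fields cannot perform this cancellation. In that case we use shear flows to dissipate the unwanted modes, at the rate $|v|^{2/3}$, before the nonlinearity can act on them. This requires $|v|\sim A^{3/2}$, and then $|U|\sim A^{5/2}$ and $\alpha<2/5$.

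\subsection{Related literature and main contributions}

Lie transport noise was introduced by Holm \cite{Holm}. For global weak solutions with Brownian noise see \cite{MR,Goodair}. The rough Euler system is studied in \cite{CHLN,GLN}. If the term $(\nabla v)u$ is removed from \eqref{eq:NS}, the noise conserves energy and global weak solutions exist for every geometric rough path \cite{HLN0}.

Much recent work shows that transport noise can prevent singularities. We mention Flandoli and Luo \cite{FL}, the deterministic version \cite{FHLN}, Agresti's result for the velocity equation \cite{Agresti}, and the result of Agresti, Butori and Luongo \cite{ABL} for Lie noise with logarithmic hyperdissipation. Our results go in the opposite direction.

For the deterministic equations, a singularity with a smooth force was announced in \cite{OpenAI}; see also \cite{LR}. According to \cite{Review}, Alp\"oge and Buckmaster have since announced a singularity without force. We use neither result. The energy stays bounded at such singularities, and Leray solutions continue past them. Moreover, the unforced deterministic equations are globally regular for small data and for data independent of $x_3$. The blow-up below includes these data, is caused by the noise, and admits no continuation with finite energy.

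The closest precedents are finite-dimensional. A continuous path can make an equation with a rapidly rotating drift explode, even under a one-sided growth condition; see Cox, Hutzenthaler and Jentzen \cite{CHJ}, and \cite{RS,LY,CES} for growth conditions and further examples. In our setting the role of the rotation is played by $U\cdot\nabla$. The way we produce vorticity is modelled on the $\alpha$-effect of dynamo theory \cite{Moffatt}, and the idea of following a single Fourier mode through a sequence of controls appears in Rowan's dynamo \cite{Rowan}.

We prove three results. Theorem \ref{thm:general} gives blow-up of the energy from every non-constant smooth datum, with a spatially smooth noise of every H\"older exponent $\alpha<1/2$. Theorem \ref{thm:young} shows that $1/2$ is the exact threshold for flows independent of $x_3$. Theorem \ref{thm:finite} gives blow-up for a noise of the form \eqref{eq:finite}, with every $\alpha<2/5$.

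The paths are constructed from the initial datum, and we make no claim of blow-up for typical samples of a random noise. The argument uses the mean velocity and is specific to the torus. We leave open the endpoint $\alpha=1/2$, the range $2/5\le\alpha\le1/2$ for finitely many fields, and the range $\alpha>1/2$ for flows that depend on $x_3$.

Section \ref{s:prelim} fixes notation and Section \ref{s:results} states the results. They are proved in Sections \ref{s:young}, \ref{s:general} and \ref{s:finite}, which can be read independently. The appendix contains a dissipation estimate for shear flows.

\section{Preliminaries}\label{s:prelim}

\subsection{Sobolev spaces and vector calculus}

Tori carry the normalized Lebesgue measure, and $\hat f(k)=\int fe^{-ik\cdot\bx}$. We write $|\cdot|_m$ for the norm of $H^m$ and $|\cdot|_\infty$ for the supremum norm. We abbreviate $x=x_1$, $y=x_2$ and $\nabla^\perp=(-\partial_y,\partial_x)$, and we put $w_h=(w_1,w_2)$ for a vector $w$. The Biot--Savart operator is $\BS=\nabla\times(-\Delta)^{-1}$. A function or a three-component vector field is \emph{vertically invariant} if it does not depend on $x_3$. All constants may depend on $\nu$. We fix a function $\rho\in C_c^\infty((0,1))$ with $\rho\ge0$ and $\int\rho=1$.

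We need two estimates for the linear equation
\[
\partial_tf+w\cdot\nabla f-f\cdot\nabla w=\nu\Delta f+G,\qquad \nabla\cdot w=0,
\]
on an interval $J$ starting at $s$. The stretching term is omitted if $f$ is a scalar. First, with $P=1+\sup_J|w|_{C^{m+1}}$,
\begin{equation}\label{eq:Hm}
\sup_J|f|_m\lesssim_m|f(s)|_m+P^{m/2}\sup_J|f|_0+\sup_J|G|_m .
\end{equation}
Indeed, the $H^m$ energy estimate and interpolation give $\frac d{dt}|f|_m^2+P|f|_m^2\lesssim P^{m+1}|f|_0^2+|G|_m^2$. Second, suppose that $G=0$ and that $w$ is a \emph{shear}, meaning $w=w(t,l\cdot\bx)$ with $w\cdot l=0$. Then $l\cdot f$ solves the scalar equation, and it is the only component that enters $f\cdot\nabla w$. Hence
\begin{equation}\label{eq:shear}
\sup_J|f|_0\le\Big(1+\int_J|\nabla w|_\infty\,dt\Big)|f(s)|_0 .
\end{equation}

\subsection{Rough paths}

Let $V:[0,T_*)\to E$ be a continuous path in a Hilbert space, piecewise smooth on compact subintervals. Put
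\[
\delta V_{st}=V_t-V_s,\qquad \VV_{st}=\int_s^t\delta V_{sr}\otimes\dot V_r\,dr,\qquad
\|V\|_{\alpha;J}=\sup_{s<t\text{ in }J}\frac{|\delta V_{st}|_E+|\VV_{st}|_{E\otimes E}^{1/2}}{(t-s)^\alpha},
\]
and $\|V\|_\alpha=\|V\|_{\alpha;[0,T_*)}$. If $\|V\|_\alpha<\infty$, the pair $(\delta V,\VV)$ extends continuously to $T_*$, and we continue the path as a constant. For $1/3<\alpha'<\alpha\le1/2$, interpolation shows that the lifts of the stopped paths $V_{\cdot\wedge t}$ converge to it in the $\alpha'$-H\"older rough path metric as $t\uparrow T_*$. It is thus a geometric $p$-rough path with $p=1/\alpha'$; see \cite[Chapter 2]{FH}.

\begin{definition}
A \emph{signal} on $[0,T_*)$ is a path $V_t=\int_0^tv_r\,dr$, where $v$ is a divergence-free vector field on $\bT^3$ that is smooth in space and piecewise smooth in time on compact subintervals. It is \emph{$\alpha$-rough} if $\|V\|_\alpha<\infty$ with $E=H^m$, for every $m$.
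\end{definition}

\begin{lemma}\label{lem:glue}
Let $0=t_0<t_1<\dots\uparrow T_*\le1$ and $\alpha\le1/2$. Assume that for every $i$
\[
\|V\|_{\alpha;[t_i,t_{i+1}]}\le M,\qquad|\delta V_{t_it_{i+1}}|\le M(t_{i+1}-t_i),\qquad|\VV_{t_it_{i+1}}|\le M^2(t_{i+1}-t_i).
\]
Then $\|V\|_\alpha\lesssim M$.
\end{lemma}

\begin{proof}
We use Chen's relation $\VV_{st}=\VV_{sr}+\VV_{rt}+\delta V_{sr}\otimes\delta V_{rt}$. If $s$ and $t$ are partition points, then $|\delta V_{st}|\le M(t-s)$ and $|\VV_{st}|\le2M^2(t-s)$. Any interval is the union of at most one interval of this kind and two intervals contained in single cells.
\end{proof}

\section{Formulation of the problem and the main results}\label{s:results}

Initial data are always smooth and divergence-free. Since a signal is piecewise smooth before $T_*$, no rough integration is needed to define solutions on $[0,T_*)$. By classical theory, \eqref{eq:NS} has a unique maximal solution that is smooth in space and continuous and piecewise smooth in time.

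\subsection{Vorticity formulation}

We have $(v\cdot\nabla)u+(\nabla v)u=\xi\times v+\nabla(u\cdot v)$ and $u=U+\BS\xi$. Let $\dot X=U$, with any initial point, and pass to the \emph{moving frame} by replacing each field $f(t,\bx)$ with $f(t,\bx+X_t)$. Taking the curl and the mean of \eqref{eq:NS}, we obtain the equivalent system
\begin{equation}\label{eq:vort}
\partial_t\xi+w\cdot\nabla\xi-\xi\cdot\nabla w=\nu\Delta\xi,\qquad \dot U=\int v\times\xi=\int w\times\xi,\qquad w=\BS\xi+v .
\end{equation}
Here we used $\int\BS\xi\times\xi=0$.

Let $\theta$ and $\zeta$ be the averages in $x_3$ of $(\BS\xi)_3$ and $\xi_3$. The average of $\xi$ in $x_3$ is then $(\partial_y\theta,-\partial_x\theta,\zeta)$. Whenever $w$ is vertically invariant,
\begin{equation}\label{eq:planar}
\begin{gathered}
\partial_t\theta+w_h\cdot\nabla\theta=\nu\Delta\theta,\qquad
\partial_t\zeta+w_h\cdot\nabla\zeta=\nu\Delta\zeta+\nabla^\perp w_3\cdot\nabla\theta,\\
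\dot U_1=\int(w_2\zeta+w_3\partial_x\theta),\qquad\dot U_2=\int(-w_1\zeta+w_3\partial_y\theta),\qquad \dot U_3=0 .
\end{gathered}
\end{equation}
If $u_0$ and $V$ are vertically invariant, so is $u$. In that case $w_h=\nabla^\perp\Delta^{-1}\zeta+v_h$, and $w$ may be replaced by $v$ in the source term and in the second line. The energy estimates for $\theta$ and then $\zeta$ show, as in two dimensions, that such solutions remain smooth on $[0,T_*)$.

\subsection{Main results}

\begin{definition}
The solution \emph{explodes at $T_*$} if it exists on $[0,T_*)$ and
\[
\lim_{t\uparrow T_*}|U_t|=\infty,\qquad\limsup_{t\uparrow T_*}|\xi_t|_{-m}=\infty\quad\text{for every }m .
\]
\end{definition}

In particular $|u_t|_0\to\infty$, and the energy of $u-U$ is unbounded as well.

\subsubsection{Blow-up and the critical exponent}

\begin{theorem}\label{thm:general}
Let $u_0$ be non-constant and let $T>0$. There are $T_*\in(0,T)$ and a signal $V$ on $[0,T_*)$, which is $\alpha$-rough for every $\alpha<1/2$, such that the solution of \eqref{eq:NS} explodes at $T_*$. If $u_0$ is vertically invariant and its third component is non-constant, then $V$ can be chosen vertically invariant.
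\end{theorem}

Both conditions of non-constancy are necessary. If $\xi_0=0$, then $\xi\equiv0$. If $\theta_0=0$ in the vertically invariant case, then $|\xi|_0$ is non-increasing by \eqref{eq:planar}.

\begin{theorem}\label{thm:young}
Let $\alpha\in(1/2,1)$, and let $u_0$ and the signal $V$ on $[0,T_*)$ be vertically invariant, with $T_*<\infty$. Then $\sup_{t<T_*}|u_t|_1$ is bounded in terms of $\nu,\alpha,T_*,u_0$ and the norm of $V$ in $C^\alpha([0,T_*);H^6)$.
\end{theorem}

\subsubsection{Finitely many vector fields}

Consider the divergence-free fields
\begin{equation}\label{eq:sigma}
\sigma_1=\cos(x)\,e_2,\qquad\sigma_2=\cos(x+y)\,(e_1-e_2),\qquad\sigma_3=\cos(x+y)\,e_3,
\end{equation}
and let $\sigma_4,\sigma_5,\sigma_6$ be the same fields with sines in place of cosines.

\begin{theorem}\label{thm:finite}
Let $u_0$ be vertically invariant with non-constant third component, and let $T>0$. There are $T_*\in(0,T)$ and a smooth path $z:[0,T_*)\to\bR^6$, with $\|z\|_\alpha<\infty$ for every $\alpha<2/5$, such that the solution of \eqref{eq:NS}--\eqref{eq:finite} explodes at $T_*$. For $t$ close to $T_*$,
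\begin{equation}\label{eq:rate}
\min\big\{U_1(t),\,|\hat\xi_3(t;1,0,0)|\big\}\ge e^{1/(T_*-t)} .
\end{equation}
Suppose in addition that $\hat u_{0,3}(1,0,0)\ne0$. Then for the data $u_0+\Lambda e_1$ with $\Lambda$ large, only $\sigma_1,\sigma_2,\sigma_3$ are needed, and one can arrange that $T_*\to0$ and $\|z\|_\alpha\to0$ as $\Lambda\to\infty$.
\end{theorem}

For example, without noise the datum $(\Lambda,0,\cos x)$ gives the decaying wave $(\Lambda,0,e^{-\nu t}\cos(x-\Lambda t))$. For large $\Lambda$, a small rough path makes it explode.

\subsubsection{Failure of Leray's theory}

For $t<T_*$, a \emph{Leray solution} on $[0,t]$ is a weakly continuous distributional solution in $L^\infty L^2\cap L^2H^1$ that satisfies the integrated form of \eqref{eq:energy} as an inequality.

\begin{corollary}\label{cor:leray}
Take $u_0$ and the noise from Theorem \ref{thm:general} or Theorem \ref{thm:finite}. No element of $L^\infty(0,T_*;L^2)$ is a Leray solution on $[0,t]$ for every $t<T_*$. Moreover, for this fixed $u_0$, the energy is unbounded along a sequence of piecewise smooth signals that converges in the rough path topology.
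\end{corollary}

\begin{proof}
The usual weak--strong uniqueness argument applies on $[0,t]$. The noise adds at most $C|\nabla v|_\infty|u-u'|_0^2$ to the energy estimate for the difference of two solutions. So every Leray solution equals the exploding one. For the second claim, use the stopped signals.
\end{proof}

\begin{remark}
The fields and the path of Theorem \ref{thm:finite} satisfy the hypotheses of the existence theorem in \cite[Section 3]{HLN} for every $p\in(5/2,3)$. On an interval where $z$ is smooth, a strong solution in the sense of that paper is a strong solution in the usual sense, as one sees by summing its defining expansion over fine partitions. That theorem therefore has no global version in three dimensions, even for Leray solutions. The same holds for any family of fields whose span contains $\sigma_1,\dots,\sigma_6$.
\end{remark}

\section{A priori estimates above the critical exponent}\label{s:young}

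\begin{proof}[Proof of Theorem \ref{thm:young}]
We work in the fixed frame on $[0,T']$, where $T'<T_*$, with constants independent of $T'$. By \eqref{eq:planar}, $|\theta|_\infty+\int_0^{T'}|\nabla\theta|_0^2\lesssim1$. Set
\[
A^2=\sup_{[0,T']}|\xi|_0^2+\int_0^{T'}|\nabla\xi|_0^2,\qquad M=1+A+\sup_{[0,T']}|U|,\qquad\delta=\delta_0/M,
\]
where $\delta_0$ is a small constant. Divide $[0,T']$ into cells by a grid $(t_i)$ of mesh $\delta$. By averaging over translates of the grid, we may assume that $\sum_i|\nabla\theta(t_i)|_0\lesssim\delta^{-1}$.

On each cell, let $\eta_t$ be the flow of $v$ started at the left endpoint. It preserves volume and commutes with vertical translations. The standard estimates for Young flows \cite{Galeati} give
\[
|\eta_t-\mathrm{id}|_{C^2}+|\eta_t^{-1}-\mathrm{id}|_{C^2}\lesssim\delta^\alpha .
\]

\emph{The vorticity.} Let $S=(D\eta_t^{-1})^TD\eta_t^{-1}$ and $Q=\int\xi\cdot S\xi$. Transport and stretching by $v$ leave $Q$ unchanged, so
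\[
\dot Q=\int\xi\cdot(u\cdot\nabla S)\xi+2\int S\xi\cdot(\xi\cdot\nabla u)+2\nu\int S\xi\cdot\Delta\xi .
\]
We have $|S-I|_{C^1}\lesssim\delta^\alpha$, $S_{33}=1$, $|\xi_h|=|\nabla\theta|$ and $\xi\cdot\nabla u=\xi_h\cdot\nabla u$. By Ladyzhenskaya's inequality on $\bT^2$, the contribution of $S-I$ to the first two integrals is therefore at most
\[
C\delta^\alpha\int|\nabla\theta||\xi|(|u|+|\nabla u|)\lesssim\delta^\alpha|\nabla\theta|_0|\xi|_0\big(|U|+|\nabla\xi|_0\big).
\]
Since $\xi_h\cdot\nabla\theta=0$, the Gagliardo--Nirenberg inequality gives
\[
\Big|\int\xi\cdot(\xi\cdot\nabla u)\Big|\lesssim|\xi|_0\|\nabla\theta\|_{L^4}^2\lesssim|\xi|_0|\theta|_\infty|\nabla\xi|_0 .
\]
For small $\delta_0$ we conclude that $Q\ge\frac12|\xi|_0^2$ and
\[
\dot Q+\nu|\nabla\xi|_0^2\le C_1Q+C\delta^\alpha|\nabla\theta|_0|\xi|_0\big(|U|+|\nabla\xi|_0\big).
\]
When the flow is restarted at $t_i$, the quantity $Q$ jumps by $O(\delta^\alpha A|\nabla\theta(t_i)|_0)$, again because $S_{33}=1$. Multiplying by $e^{-C_1t}$ and summing over the cells, we get $A^2\lesssim1+\delta^{\alpha-1}A+\delta^\alpha AM$. Hence $A\lesssim M^{1-\alpha}$.

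\emph{The mean.} The field $Y=(\partial_j\eta_t)\circ\eta_t^{-1}$ is divergence-free, has mean $e_j$, and satisfies $|Y-e_j|_{C^1}\lesssim\delta^\alpha$ and $\partial_tY+v\cdot\nabla Y=Y\cdot\nabla v$. Therefore
\[
\frac d{dt}\int u\cdot Y=\int(u\otimes u-\nu\nabla u):\nabla Y=O(\delta^\alpha AM),\qquad\int u\cdot Y-U_j=O(\delta^\alpha A).
\]
Summing over the cells gives $\sup|U|\lesssim1+\delta^\alpha AM+\delta^{\alpha-1}A\lesssim M^{2-2\alpha}$. Thus $M\lesssim M^{2-2\alpha}$, which bounds $M$ because $\alpha>1/2$.
\end{proof}

\section{Blow-up from arbitrary initial data}\label{s:general}

In this section we prove Theorem \ref{thm:general}. We may assume $T\le1$. We prescribe a mean-free field $w$ in \eqref{eq:vort}, solve the resulting linear equation for $\xi$, and then define
\begin{equation}\label{eq:defV}
v=w-\BS\xi,\qquad V_t(\bx)=\int_0^tv_r(\bx-X_r)\,dr .
\end{equation}
This produces an exact solution of \eqref{eq:NS}. The task is to make it explode while $V$ remains $\alpha$-rough.

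The construction runs through cycles $n=N,N+1,\dots$, where $N$ is a large even integer. Put
\[
A_n=e^{n^2},\qquad\lambda_n=(4n)^{-n},
\]
and let $\Lambda_n$ be the power of $2$ in $[A_n^2e^{n^{3/2}},2A_n^2e^{n^{3/2}})$. Constants may depend on $u_0$, $T$ and the Sobolev index, but not on $n$ or $N$. We write $F\preceq G$ if $F\le Ce^{Cn\log n}G$. For instance, $\Lambda_n\preceq\Lambda_{n-2}$ and $\lambda_n^{-1}\preceq1$. A field is \emph{negligible} if its $H^m$ norm is $O(A_n^{-j})$ for all $m$ and $j$. Let $\Pi_j$ denote the average over the two variables other than $x_j$.

\subsection{One cycle}

We describe an even cycle. At its start we assume that
\begin{equation}\label{eq:ind}
|\xi|_0\le A_n,\qquad|\xi-\Pi_2\xi|_0\le e^{-n^3},\qquad|\hat\theta(0,1)|\ge\lambda_n,\qquad|U|\le\Lambda_n .
\end{equation}
The cycle will end with $|U_1-\Lambda_n|\le A_n$. Odd cycles and their hypotheses are obtained by exchanging $x_1$ and $x_2$, except that the target for $U_2$ is $\sqrt2\Lambda_n$.

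Every $w$ used in the cycles is vertically invariant. So \eqref{eq:planar} holds, and $|\theta|_0^2+\int|\nabla\theta|_0^2\,dt\lesssim1$ over all the cycles. There are five steps. Step (iii) has length $4n^{-2}$, and the others have length $n^{-2}$.

\smallskip
\emph{(i) Transfer of $\theta$.} Take $w=n\cos(x-y)(1,1,0)$. The equation for $\theta$ decouples according to the value of $k_1+k_2$. By \eqref{eq:ind}, the part of $\theta$ with $k_1+k_2=1$ equals $\beta f+O(e^{-n^3})$ in $L^2$, where $|\beta|\ge\lambda_n$ and $f$ is the solution starting from $e^{iy}$. Duhamel's formula gives $|f-e^{iy}|_0\lesssim1/n$. Hence
\[
\frac d{dt}\hat f(1,0)=-\nu\hat f(1,0)-\frac{in}2\big(\hat f(0,1)+\hat f(2,-1)\big)=-\frac{in}2+O(1).
\]
At the end of the step,
\[
\hat\theta(1,0)=-\frac{i\beta}{2n}\big(1+O(1/n)\big),\qquad\hat\theta(0,1)-\hat\theta(2,-1)=\beta\big(1+O(1/n)\big).
\]

\emph{(ii) Production of vorticity.} Take $w=\pm n^2A_n\cos(x-y)e_3$. Then $\theta$ solves the heat equation and
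\[
\Big(\frac d{dt}+\nu\Big)\hat\zeta(1,0)=\mp\tfrac12n^2A_n\big(\hat\theta(0,1)-\hat\theta(2,-1)\big).
\]
We choose the sign for which $|\hat\zeta(1,0)|\ge(\frac12-O(1/n))A_n\lambda_n$ at the end of the step. By \eqref{eq:shear}, $|\xi|_0\lesssim A_n^2$.

In the remaining steps $w$ is a shear depending on $x$. Since $\Pi_1\xi_1=0$, the field $\Pi_1\xi$ solves the heat equation, while $\xi-\Pi_1\xi$ solves the same linear equation as $\xi$. Until the end of the cycle we therefore have
\begin{equation}\label{eq:modes}
|\hat\theta(1,0)|\ge\frac{\lambda_n}{3n}\ge\lambda_{n+1},\qquad|\hat\zeta(1,0)|\ge\frac{A_n\lambda_n}3 .
\end{equation}

\emph{(iii) Dissipation.} Let $W_0$ be the profile \eqref{eq:W0} with $\tau=n^{-6}$. Apply the shear $W_0e_2$ successively $n^4$ times, and then $W_0e_3$ the same number of times.

In the first half, $\xi_1$ and $\xi_3$ solve the scalar equation, and $\xi_2$ solves it with source $\xi_1\partial_xW_0$. The time integral of $|\partial_xW_0|_\infty$ is $O(n^7)$. We apply Lemma \ref{lem:diss} to each Fourier mode in $x_3$ and use Duhamel's formula. This shows that the $L^2$ norm of the part of $\xi$ with $k_2\ne0$ is multiplied by at most $Cn^7\kappa^{n^4}$. The second half has the same effect on the part with $k_3\ne0$. By \eqref{eq:shear}, neither half amplifies any of these parts by more than $Cn^7$. So the step ends with $|\xi-\Pi_1\xi|_0\le e^{-cn^4}$.

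\smallskip
\emph{(iv) Smoothing.} Take $w=0$.

Throughout (i)--(iv), $w_h$ is bounded by a power of $n$ and $|\nabla w_3|_\infty\lesssim n^2A_n$. Hence \eqref{eq:planar} gives
\begin{equation}\label{eq:slow}
|\zeta|_0\lesssim n^2A_n,\qquad|\dot U|\preceq A_n\qquad\text{during (i)--(iv)}.
\end{equation}
By the smoothing of the heat equation, at the end of (iv) we have
\begin{equation}\label{eq:smooth}
|\theta|_m\lesssim n^m,\qquad|\zeta|_m\lesssim n^{m+2}A_n,\qquad|\xi-\Pi_1\xi|_m\lesssim e^{-cn^4},
\end{equation}
with a smaller $c>0$.

\smallskip
\emph{(v) Acceleration.} Let $s$ be the start of the step. Write $\hat\zeta(1,0)=r(t)e^{i\varphi}$, where $r(t)=e^{-\nu(t-s)}r(s)>0$, and put $\mu=n^2(\Lambda_n-U_1(s))$. Take $w=\BS\Pi_1\xi+We_2$, with $W=W(t,x)$ defined below. The field $\Pi_1\xi$ is known in advance, and $\dot U=e_1\int W\zeta$.

In the first two cycles take $W=\mu r^{-1}\cos(x+\varphi)$. Then $\dot U_1=\mu$, so $U_1$ reaches its target exactly. For $n\ge N+2$ take
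\begin{equation}\label{eq:pump}
W=\dot z\cos(x+X_1),\qquad\dot z=2\mu r^{-1}\cos(X_1-\varphi).
\end{equation}
Then $X_1$ is determined by the ordinary differential equation
\[
\ddot X_1=\dot U_1=\mu\big(1+\cos(2X_1-2\varphi)\big).
\]
Step (v) of cycle $n-1$ does not change $U_1$. By \eqref{eq:slow} and the outcome of cycle $n-2$, we have $|U_1(s)-\Lambda_{n-2}|\preceq A_n$. So $\mu>0$, and $U_1$ is increasing and at least $\Lambda_{n-2}/2$. An integration by parts bounds the integral of the oscillating term by $C\mu/\Lambda_{n-2}\le A_n$. The target is thus reached with the required accuracy.

In both cases $|w|_{C^m}\lesssim A_n^2$. By \eqref{eq:shear} and \eqref{eq:Hm}, applied to $\xi-\Pi_1\xi$, the bounds \eqref{eq:smooth} persist through step (v) with a smaller $c$. Together with \eqref{eq:modes} and \eqref{eq:slow}, they imply the hypotheses of cycle $n+1$ if $N$ is large.

\subsection{The start of the induction}

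After a permutation of the coordinates, we may assume that $\xi_{0,2}\not\equiv0$. In the vertically invariant case of the theorem, at most an exchange of $x_1$ and $x_2$ is needed. If $w=(\nabla^\perp\phi,0)$ with a real $\phi\in C^\infty(\bT^3)$, then
\[
\Big(\frac d{dt}+\nu\Big)\hat\theta(0,1)=\int(w\times\xi)_3\,e^{-iy}=\int\phi\,(\partial_1\xi_1+\partial_2\xi_2-i\xi_2)\,e^{-iy} .
\]
At $t=0$ this is nonzero for some $\phi$, which can be taken vertically invariant if $u_0$ is. So $\hat\theta(0,1)\ne0$ at some fixed time $t_0<T/2$.

From $t_0$, run steps (iii) and (iv) of the odd cycle $N-1$. During these steps $\Pi_2\xi$ solves the heat equation, $\xi-\Pi_2\xi$ is reduced to size $e^{-cN^4}$, and $U$ changes by at most a power of $N$. Hence \eqref{eq:ind} holds for $n=N$ if $N$ is large.

The cycles accumulate at $T_*=t_0+O(1/N)<T$. Throughout cycle $n\ge N+2$ we have $|U|\ge\Lambda_{n-2}/2$, and by \eqref{eq:modes} a fixed Fourier coefficient of $\xi$ is unbounded. So the solution explodes at $T_*$. In the vertically invariant case, $\xi$ and $w$ are vertically invariant at all times, and hence so is $V$.

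\subsection{Regularity of the signal}

Fix $m$ and $\alpha<1/2$. We apply Lemma \ref{lem:glue} in $H^m$, with the steps as cells. It suffices to consider $n\ge N+2$.

\smallskip
\emph{Steps (i)--(iv).} Starting from \eqref{eq:smooth} for the previous cycle, apply \eqref{eq:Hm} first to $\theta$ and then to $\zeta$. All derivatives of $w_h$ are bounded by powers of $n$, so $|\theta|_j\preceq1$ and $|\zeta|_j\preceq A_n$ for every $j$. By \eqref{eq:planar}, the time derivatives satisfy the same bounds. The part of $\xi$ with $k_3\ne0$ starts negligible and remains so, by \eqref{eq:shear} and \eqref{eq:Hm}. Hence
\begin{equation}\label{eq:vbound}
|v|_j+|\partial_tv|_j\preceq A_n\qquad\text{for every }j .
\end{equation}
The field $v$ is mean-free, and its modes with $k_3\ne0$ or $|k|>A_n^{1/4}$ form a negligible field.

Let $k_3=0$ and $0<|k|\le A_n^{1/4}$. For even $n$, \eqref{eq:slow} shows that $|U_h-U^\circ|\preceq A_n$, where $U^\circ=(\Lambda_{n-2},\sqrt2\Lambda_{n-1})$. For odd $n$ the two indices are exchanged. We have $k_h\cdot U^\circ=\Lambda_{n-2}(j_1+\sqrt2j_2)$ with integers $(j_1,j_2)\ne0$ of size $\preceq|k|$. Since $|j_1^2-2j_2^2|\ge1$, it follows that $|k_h\cdot U^\circ|^{-1}\preceq|k|/\Lambda_n$. The error $|k||U_h-U^\circ|\preceq A_n^{5/4}$ is much smaller than $|k_h\cdot U^\circ|$. Therefore
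\[
\frac1{|k\cdot U|}\preceq\frac{|k|}{\Lambda_n},\qquad\frac{|k\cdot\dot U|}{|k\cdot U|}\le1 .
\]
We integrate by parts in $\int_s^t\hat v(k)e^{-ik\cdot X}dr$ and sum over $k$ using \eqref{eq:vbound}. For $s,t$ in one step, this gives
\[
|\delta V_{st}|_m\preceq A_n/\Lambda_n\le A_n^{-1}e^{-n^{3/2}} .
\]
Thus $\sup|\delta V|_m\cdot\sup|v|_m\lesssim1$ on the step. This yields $|\delta V_{st}|_m^2+|\VV_{st}|\lesssim t-s$. Also $|\delta V_{st}|_m\lesssim n^{-2}$, so the hypotheses of Lemma \ref{lem:glue} hold uniformly in $n$.

\smallskip
\emph{Step (v).} By \eqref{eq:defV} and \eqref{eq:pump}, $\dot V=\dot z\cos(x)e_2$ up to a negligible field. From \eqref{eq:modes} and an integration by parts,
\[
|\dot z|\preceq A_ne^{n^{3/2}},\qquad|\delta z_{st}|\lesssim\frac\mu{A_n\lambda_n\Lambda_{n-2}}\preceq A_n^{-1} .
\]
Interpolating, $|\delta z_{st}|\preceq A_n^{2\alpha-1}e^{n^{3/2}}(t-s)^\alpha$, and hence $|\delta z_{st}|\lesssim(t-s)^\alpha$. Since $z$ is scalar, its iterated integral is $\frac12(\delta z_{st})^2$. The terms of $\VV_{st}$ that contain the negligible field are $O(t-s)$. The hypotheses of Lemma \ref{lem:glue} hold again, and Theorem \ref{thm:general} is proved. \qed

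\section{Blow-up with finitely many vector fields}\label{s:finite}

In this section all fields are vertically invariant. We write $\bar f$ for the average of $f$ in $y$, and $\tilde f=f-\bar f$. Theorem \ref{thm:finite} will follow from the next statement.

\begin{proposition}\label{prop:main}
For every $R\ge1$ there is $N_0$ with the following property. Let $N\ge N_0$ be an integer and assume that
\begin{equation}\label{eq:data}
|\theta_0|_0+|\zeta_0|_0+|\bar\theta_0|_1+|\bar\zeta_0|_1+|U_2(0)|\le R,\qquad|\hat\theta_0(1,0)|\ge1/R,\qquad U_1(0)\ge N^3 .
\end{equation}
Then there is a smooth path $z:[0,T_*)\to\bR^3$, with $T_*\lesssim1/\log N$, for which the solution driven by the fields \eqref{eq:sigma} satisfies \eqref{eq:rate}. For every $\alpha<2/5$, the quantity $\|z\|_\alpha$ is finite and tends to zero as $N\to\infty$.
\end{proposition}

In its proof, constants depend only on $R$ and $\nu$. The symbol $o(1)$ denotes a quantity that tends to zero as $N\to\infty$, uniformly in $n\ge N$. We work in the moving frame and choose $X_0$ so that $\lambda:=\hat\theta_0(1,0)>0$.

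\subsection{The driving path}

For $n\ge N$ put
\[
L=\log n,\quad\tau=\frac1{nL^4},\quad D=D_0\tau^{-1/2},\quad\eps=\tau^{1/2}L^{-3},\quad a=\tau^{-1/2}L^{-8},\quad\Omega=n^{5/2}L^{-8},
\]
where $D_0$ is the constant of Lemma \ref{lem:diss}. Note that $a\eps=L^{-11}$.

A \emph{phase of type $j\in\{1,2,3\}$}, with amplitude $\Gamma$ and angle $\varphi$, is an interval $J=[s,s+\tau]$ on which only $z^j$ moves, according to
\begin{equation}\label{eq:feedback}
\dot z^j=2\Gamma\rho_J\cos(\psi-\varphi),\qquad\rho_J(t)=\tau^{-1}\rho\big((t-s)/\tau\big),\qquad\psi=l\cdot X_h .
\end{equation}
Here $l$ is the wave vector of $\sigma_j$, that is, $(1,0)$ or $(1,1)$. In the moving frame, $v$ is the constant vector appearing in $\sigma_j$ multiplied by
\begin{equation}\label{eq:cpm}
c_+e^{il\cdot\bx}+c_-e^{-il\cdot\bx},\qquad c_\pm=\tfrac12\Gamma\rho_J\big(e^{\pm i\varphi}+e^{\pm i(2\psi-\varphi)}\big).
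\end{equation}
Cycle $n$ consists of the following, in this order:
\begin{itemize}
\item $\lceil L^2\rceil$ \emph{pairs} of phases of type 1, with amplitude $D$ and angles $\pi/4$ and $-\pi/4$;
\item one phase of type 2, with amplitude $\eps$ and angle $0$;
\item one phase of type 3, with amplitude $a$ and angle $\pi/2$.
\end{itemize}
The total length $T_*$ of the cycles is $O(1/\log N)$. For $t$ in cycle $n$,
\begin{equation}\label{eq:time}
T_*-t=(2+o(1))/\log n .
\end{equation}
In each phase, $\dot z$ is a smooth bounded function of $(t,X)$. The coupled system for $(\theta,\zeta,U,X)$ is therefore locally well posed, and it obeys the same a priori estimates as for a prescribed bounded $\dot z$. It has a smooth solution on $[0,T_*)$, and this solution defines $z$.

Let $q=\nabla^\perp\Delta^{-1}\zeta$, so that $\bar q=\bar q_2e_2$ and $\partial_x\bar q_2=\bar\zeta$. Write $v=We_2$, $v=(b,0)$ and $v=he_3$ in phases of type 1, 2 and 3 respectively, and extend $W,b,h$ by zero to the other phases. The system \eqref{eq:planar} splits into
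\begin{equation}\label{eq:split}
\partial_t\bar f=\nu\partial_x^2\bar f-\partial_xF_f,\qquad
\partial_t\tilde f+(W+\bar q_2)\partial_y\tilde f=\nu\Delta\tilde f+\tilde G_f,\qquad f\in\{\theta,\zeta\},
\end{equation}
where
\begin{gather*}
F_\theta=\overline{(\tilde q_1+b_1)\tilde\theta},\qquad F_\zeta=F^\circ+\overline{\tilde\theta\,\partial_yh},\qquad F^\circ=\overline{(\tilde q_1+b_1)\tilde\zeta},\\
G_\theta=-(\tilde q+b)\cdot\nabla\theta,\qquad G_\zeta=-(\tilde q+b)\cdot\nabla\zeta+\nabla^\perp h\cdot\nabla\theta .
\end{gather*}

\subsection{Proof of Proposition \ref{prop:main}}

Put $\|f\|_J=\sup_J|f|_0+(\int_J|\nabla f|_0^2\,dt)^{1/2}$. We use a continuity argument for the bounds
\begin{equation}\label{eq:boot}
|F_\theta(t)|_0\le L,\qquad|F_\zeta(t)|_0\le nL^{-4},\qquad\|\tilde\zeta\|_{[s,t]}\le aL^3,\qquad U_1(t)-|U_2(t)|\ge\Omega .
\end{equation}
Here $n$ is the current cycle and $s$ is the start of the current phase. By \eqref{eq:data}, these bounds hold strictly at $t=0$. We assume them on $[0,t']$ and show that each of them improves there by a factor of two. Since $\Omega_{n+1}<2\Omega_n$, this proves them on $[0,T_*)$. In Steps 1--6, all intervals are stopped at $t'$.

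\smallskip
\emph{Step 1: the averages in $y$.} Split a function $g(x)$ at the frequency $\tau^{-1/2}$ as $g=g_\le+g_>$, and put $[g]=|\partial_xg_\le|_0+\tau^{-1/2}|g_>|_0$. For $0<r\le1$, Fourier series give
\[
[\partial_xe^{\nu r\partial_x^2}F]\lesssim\min\{r^{-1},(\tau r)^{-1/2}\}|F|_0,\qquad|\partial_xe^{\nu r\partial_x^2}F|_\infty\lesssim r^{-3/4}|F|_0 .
\]
The first kernel has integral $O(L)$. The bounds on the fluxes in \eqref{eq:boot} increase with $n$, so the current ones hold at all earlier times. Duhamel's formula from time $0$ yields
\begin{equation}\label{eq:means}
[\bar\theta]\lesssim L^2,\qquad[\bar\zeta]+|\bar\zeta|_\infty\lesssim nL^{-3} .
\end{equation}
In particular $|\zeta|_0\lesssim n$. Also $|\theta|_0\le R$ at all times.

\smallskip
\emph{Step 2: oscillatory integrals.} On a phase $J$ we have $\dot\psi\ge\Omega$, and $\int_J|\ddot\psi|\lesssim Dn\le\Omega$ by \eqref{eq:planar}. One integration by parts gives
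\begin{equation}\label{eq:osc1}
\Big|\int_s^t\rho_Je^{ij\psi}\,dr\Big|\lesssim\frac1{\tau\Omega}=n^{-3/2}L^{12},\qquad j=1,2,\quad t\in J .
\end{equation}
On a complete phase there are no boundary terms, and
\[
\int_J\rho_Je^{i\psi}=i\int_Je^{i\psi}\Big(\frac{\dot\rho_J}{\dot\psi}-\frac{\rho_J\ddot\psi}{\dot\psi^2}\Big).
\]
We estimate the second term directly and integrate the first by parts again. The result is
\begin{equation}\label{eq:osc2}
\Big|\int_J\rho_Je^{i\psi}\Big|\lesssim\frac1{(\tau\Omega)^2}+\frac{Dn}{\tau\Omega^2}\lesssim n^{-5/2}L^{22} .
\end{equation}
By \eqref{eq:cpm} and \eqref{eq:osc1}, on a complete phase we also have
\begin{equation}\label{eq:intc}
\int_J|c_\pm|\le\Gamma,\qquad\int_Jc_\pm=\frac\Gamma2\big(e^{\pm i\varphi}+o(1)\big).
\end{equation}

\emph{Step 3: the fluctuations.} Let $J$ be a pair, or a phase of type 2 or 3, and let $s$ be its start. Let $\|G\|_*$ be the infimum of $\|F\|_{L^2(J;L^2)}+\|G_0\|_{L^1(J;L^2)}$ over all decompositions $G=\Div F+G_0$. The energy estimate for \eqref{eq:split} is
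\begin{equation}\label{eq:lin1}
\|\tilde f\|_J\lesssim|\tilde f(s)|_0+\|G_f\|_* .
\end{equation}
On a pair, $W+\bar q_2=W_0(\cdot-s)+\partial_td$, with $W_0$ as in \eqref{eq:W0} and $d(s)=0$. By \eqref{eq:osc1} and \eqref{eq:means},
\[
|\partial_xd|\lesssim\frac D{\tau\Omega}+\tau nL^{-3}=o(1).
\]
So Lemma \ref{lem:diss} and linearity give, at the end of a complete pair,
\begin{equation}\label{eq:lin2}
|\tilde f(s+2\tau)|_0\le\kappa|\tilde f(s)|_0+C\|G_f\|_* .
\end{equation}

We now estimate the sources. If $B$ is divergence-free, then $B\cdot\nabla f=\Div\big(B(\tilde f+\bar f_>)\big)+B_1\partial_x\bar f_\le$. Hence
\begin{equation}\label{eq:source}
\|B\cdot\nabla f\|_*\lesssim\|B\|_{L^2(J;L^\infty)}\sup_J\big(|\tilde f|_0+\tau^{1/2}[\bar f]\big).
\end{equation}
Since $\sum_{k\in\bZ^2\setminus\{0\}}|k|^{-2}(1+\tau|k|^2)^{-1}\lesssim L$, the Cauchy--Schwarz inequality gives $|\tilde q|_\infty^2\lesssim L(|\tilde\zeta|_0^2+\tau|\nabla\tilde\zeta|_0^2)$. The norms in $L^2(J;L^\infty)$ of the three relevant fields thus satisfy
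\[
\|\tilde q\|\lesssim(\tau L)^{1/2}\|\tilde\zeta\|_J,\qquad\|b\|\lesssim\eps\tau^{-1/2}=L^{-3},\qquad\|\nabla^\perp h\|\lesssim a\tau^{-1/2} .
\]
Put $\Theta_J=\|\tilde\theta\|_J/\eps$ and $Z_J=\|\tilde\zeta\|_J/a$, and let $\one_j$ equal $1$ if $J$ has type $j$ and $0$ otherwise. We insert \eqref{eq:means} into \eqref{eq:source}. In the quadratic terms we use $(\tau L)^{1/2}\|\tilde\zeta\|_J\lesssim L^{-9/2}$, which follows from \eqref{eq:boot}. We obtain
\begin{equation}\label{eq:G}
\begin{aligned}
\|G_\theta\|_*/\eps&\lesssim L^{-3}\Theta_J+L^{-5/2}Z_J+\one_2L^2,\\
\|G_\zeta\|_*/a&\lesssim L^{-3}Z_J+\one_2L^{-2}+\one_3\big(L^{-3}\Theta_J+L^2\big).
\end{aligned}
\end{equation}

Let $Y=|\tilde\theta|_0/\eps+|\tilde\zeta|_0/a$. On a pair, \eqref{eq:lin1} and \eqref{eq:G} give $\Theta_J+Z_J\lesssim Y(s)$ and $\|\tilde\zeta\|_J\lesssim|\tilde\zeta(s)|_0$. By \eqref{eq:lin2}, each pair then reduces both $Y$ and $|\tilde\zeta|_0$ by the factor $\kappa'=(1+\kappa)/2$. At the start of any cycle, $Y\le R/\eps+L^3\le n$. After its $\lceil L^2\rceil$ pairs, therefore, $Y\le1/n$. Using \eqref{eq:lin1} and \eqref{eq:G} in the last two phases, we find
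\begin{equation}\label{eq:fluct}
\Theta_J\lesssim L^2\ \text{ and }\ Z_J\lesssim L^{-2}\quad\text{in type 2},\qquad\Theta_J+Z_J\lesssim L^2\quad\text{in type 3}.
\end{equation}
The constants do not accumulate from cycle to cycle, because $Y$ is reset to at most $1/n$ each time. It follows that $\Theta_J+Z_J\lesssim(\kappa')^jL^2$ on the $j$th pair of every cycle $n>N$. On the pairs of the first cycle we have instead $\|\tilde\zeta\|_J+|\tilde\theta|_0\lesssim1$. In all cases $\|\tilde\zeta\|_J\lesssim aL^2$, which improves the third bound in \eqref{eq:boot}.

\smallskip
\emph{Step 4: the fluxes.} We have $\sup_x\|\tilde q(x,\cdot)\|_{L^2_y}\lesssim|\tilde q|_1\lesssim|\tilde\zeta|_0$. Therefore Step 3 gives
\begin{gather*}
|F_\theta|_0\lesssim\big(|\tilde\zeta|_0+\one_2\eps/\tau\big)|\tilde\theta|_0\lesssim1,\qquad
|F^\circ|_0\lesssim\big(|\tilde\zeta|_0+\one_2\eps/\tau\big)|\tilde\zeta|_0\lesssim\tau^{-1}L^{-12},\\
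|F_\zeta-F^\circ|_0\lesssim\tau^{-1}a\eps L^2=nL^{-5} .
\end{gather*}
This improves the first two bounds in \eqref{eq:boot}. By the geometric decay along the pairs,
\begin{equation}\label{eq:Fcirc}
\int_{\text{cycle }n}|F^\circ|_0\,dt\lesssim L^{-12}=o(a\eps).
\end{equation}

\emph{Step 5: growth of the vorticity.} Since $|F_\theta|_0\lesssim1$ and $T_*=o(1)$, we have $\hat\theta(1,0)=\lambda+o(1)$ at all times. Let $k_\pm=(1,0)\pm(1,1)$. In the phases of type 2 and 3, testing the equation for $\theta$ with $e^{-ik_\pm\cdot\bx}$ gives
\[
\frac d{dt}\hat\theta(k_\pm)=-i\one_2\,c_\pm\hat\theta(1,0)+O\Big(|\tilde\zeta|_0+\big(1+|\bar q|_\infty+\eps/\tau\big)|\tilde\theta|_0\Big).
\]
By \eqref{eq:means} and \eqref{eq:fluct}, the error term has integral $O(\eps L^{-3})$ over these two phases. At their start, $|\hat\theta(k_\pm)|\le\eps/n$. By \eqref{eq:intc}, throughout the phase of type 3 we have
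\[
\hat\theta(k_\pm)=-\tfrac i2\,\eps\,(\lambda+o(1)).
\]
On the other hand, \eqref{eq:split} shows that
\[
\Big(\frac d{dt}+\nu\Big)\hat\zeta(1,0)=\one_3\big(c_+\hat\theta(k_-)-c_-\hat\theta(k_+)\big)+O(|F^\circ|_0).
\]
In type 3, $\int_Jc_\pm=\frac a2(\pm i+o(1))$. By \eqref{eq:Fcirc}, the right-hand side has integral $\frac12a\eps(\lambda+o(1))$ over a complete cycle, and its modulus has integral $O(a\eps)$. Since $e^{\nu T_*}=1+o(1)$, we conclude that during cycle $n$
\begin{equation}\label{eq:growth}
\hat\zeta(1,0)=\Big(\frac\lambda2+o(1)\Big)S_n+O(1),\qquad S_n=\sum_{j=N}^{n-1}(\log j)^{-11} .
\end{equation}

\emph{Step 6: growth of the mean.} In the phases of type 2 and 3, $v$ has zero average in $y$. So $U$ changes there by at most $C(\eps\sup|\tilde\zeta|_0+a\sup|\tilde\theta|_0)\lesssim1$. In type 1, $\dot U_2=0$ and $\dot U_1=2\operatorname{Re}\big(c_-\hat\zeta(1,0)\big)$. By \eqref{eq:intc} and \eqref{eq:growth}, each complete phase of type 1 increases $U_1$ by
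\[
D\Big[\Big(\frac\lambda2\cos\frac\pi4+o(1)\Big)S_n+O(1)\Big].
\]
An incomplete cycle changes $U_1$ by $O(L^2Dn)$. Hence, during cycle $n$,
\[
U_1-|U_2|\ge N^3+c\sum_{j=N}^{n-1}j^{1/2}(\log j)^4S_j-Cn^{3/2}L^4 .
\]
If $n\le4N$, the right-hand side is at least $N^3/2\ge2\Omega$. If $n>4N$, then $S_j\gtrsim nL^{-11}$ for $n/2\le j<n$, so it is at least $cn^{5/2}L^{-7}\ge2\Omega$. This closes the continuity argument. The lower bound \eqref{eq:rate} now follows from \eqref{eq:boot}, \eqref{eq:growth} and \eqref{eq:time}.

\smallskip
\emph{Step 7: the rough path.} Let $s<t$ lie in one phase of cycle $n$. By \eqref{eq:feedback} and \eqref{eq:osc1},
\[
|\delta z_{st}|\lesssim\frac D\tau\min\{t-s,\Omega^{-1}\}\le\frac D\tau\,\Omega^{\alpha-1}(t-s)^\alpha\lesssim n^{\frac{5\alpha}2-1}L^{14}(t-s)^\alpha .
\]
By \eqref{eq:osc2}, the increment over the whole phase is at most $CDn^{-5/2}L^{22}\lesssim n^{-1}L^{28}\tau$. Only one coordinate moves in a phase, so the iterated integral there is $\frac12\delta z_{st}\otimes\delta z_{st}$. Lemma \ref{lem:glue} gives
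\[
\|z\|_\alpha\lesssim\sup_{n\ge N}n^{\frac{5\alpha}2-1}(\log n)^{28} .
\]
For $\alpha<2/5$ this is finite and tends to zero as $N\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:finite}}

The last assertion of the theorem is Proposition \ref{prop:main} with $N=\lfloor\Lambda^{1/3}\rfloor$. For the rest, it suffices to reach a state satisfying \eqref{eq:data} in an arbitrarily short time, with $N$ as large as we wish for a fixed $R$. We work in the fixed frame.

A \emph{kick} is the noise $v=\delta^{-1}\rho(t/\delta)\sigma$ on $[0,\delta]$, where $\sigma$ lies in the span of $\sigma_1,\dots,\sigma_6$. In the time variable $t/\delta$, the viscosity and the advection by $u$ carry a factor $\delta$. For fixed $\sigma$ and small $\delta$, the usual energy estimates bound the solution in each $H^m$, uniformly in $\delta$. The same estimates for the difference show that the final state converges smoothly, as $\delta\to0$, to the state obtained by dropping these two terms. We call this limit an \emph{ideal kick}. The convergence also holds for finite sequences of kicks. So any open condition that ideal kicks achieve is achieved by true ones.

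\emph{First we make $\hat\theta(1,0)$ nonzero.} Let $\mathcal G$ be the group generated by the flows of the fields $\cos(l\cdot\bx+\varphi)\,l^\perp$, with $l\in\{(1,0),(1,1)\}$ and $\varphi\in\bR$. Ideal kicks can replace $\theta$ by $\theta\circ\Phi$ for any $\Phi\in\mathcal G$. Let $E$ be the space of complex $f\in L^2(\bT^2)$ such that $\widehat{f\circ\Phi}(1,0)=0$ for all $\Phi\in\mathcal G$. It is closed and invariant under $\mathcal G$. It is also invariant under translations, because they normalize $\mathcal G$. Hence it is spanned by exponentials.

Suppose that $e^{ik\cdot\bx}\in E$ and that $k$ is not parallel to $l$. Differentiating along the flows shows that $e^{i(k\pm l)\cdot\bx}\in E$. Such moves lead from every $k\ne0$ to $(1,0)$: make $k_2\ne0$, move along $(1,0)$ to $(k_2+1,k_2)$, and then move along $(1,1)$. Since $e^{ix}\notin E$, the space $E$ contains only constants. Thus $\theta_0\notin E$, as required.

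\emph{Next we make $\hat\zeta(1,0)$ nonzero.} Under an ideal kick in the direction $\cos(x+y+\varphi)(e_1-e_2)$, the derivative of $\hat\theta(0,-1)$ with respect to the amplitude, at amplitude zero, is
\[
-\tfrac i2\big(e^{i\varphi}\hat\theta(-1,-2)+e^{-i\varphi}\hat\theta(1,0)\big).
\]
This is nonzero for some $\varphi$. After a small kick, both $\hat\theta(1,0)$ and $\hat\theta(0,-1)$ are nonzero. The ideal kick $\Gamma\cos(x+y+\varphi)e_3$ leaves $\theta$ unchanged and adds $\frac\Gamma2\big(e^{i\varphi}\hat\theta(0,-1)-e^{-i\varphi}\hat\theta(2,1)\big)$ to $\hat\zeta(1,0)$. A suitable choice of $\Gamma$ and $\varphi$ gives $\hat\zeta(1,0)\ne0$. Fix a state, reached by true kicks, in which $\hat\theta(1,0)$ and $\hat\zeta(1,0)$ are both nonzero.

\emph{Finally we make $U_1$ large.} Choose $R$ so that this state satisfies the first two conditions in \eqref{eq:data} strictly, and take any $N\ge N_0(R)$. Let $\varphi=\arg\hat\zeta(1,0)$. The ideal kick $\Gamma\cos(x+\varphi)e_2$ preserves $\bar\theta$, $\bar\zeta$, $|\theta|_0$, $|\zeta|_0$ and $U_2$, and it adds $\Gamma|\hat\zeta(1,0)|$ to $U_1$. Taking $\Gamma$ large and then $\delta$ small, we reach \eqref{eq:data}.

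We continue with the path of Proposition \ref{prop:main}. The concatenated path is smooth before the blow-up time, and $\|z\|_\alpha<\infty$ for $\alpha<2/5$ by Chen's relation. The total time is less than $T$ if the kicks are short and $N$ is large. \qed

\appendix

\section{Dissipation by alternating shears}

It is known that time-dependent shears can dissipate faster than stationary ones with critical points; see \cite{He,BCN}. We need an estimate that tolerates a large perturbation of the shear, provided that its time integral is Lipschitz. The proof uses increments, in the spirit of H\"ormander's method (compare \cite{ABN}).

\begin{lemma}\label{lem:diss}
There are $D_0\ge1$ and $\kappa\in(0,1)$, depending only on $\nu$ and $\rho$, with the following property. Let $0<\tau\le1$, $D=D_0\tau^{-1/2}$ and
\begin{equation}\label{eq:W0}
W_0(t,x)=\frac D\tau\Big[\rho\Big(\frac t\tau\Big)\cos\Big(x+\frac\pi4\Big)+\rho\Big(\frac t\tau-1\Big)\cos\Big(x-\frac\pi4\Big)\Big],\qquad0\le t\le2\tau .
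\end{equation}
Let $d(t,x)$ be smooth, with $|\partial_xd|\le1$. Then every solution on $\bT^2$ of
\[
\partial_tf+(W_0+\partial_td)\partial_yf=\nu\Delta f
\]
with zero average in $y$ satisfies $|f(2\tau)|_0\le\kappa|f(0)|_0$.
\end{lemma}

\begin{proof}
We may assume that $f$ is real and smooth. Let $\mathcal E=\int_0^{2\tau}|\nabla f|_0^2\,dt$. Since $|f(2\tau)|_0^2=|f(0)|_0^2-2\nu\mathcal E$, it suffices to prove that $|f(0)|_0^2\lesssim\mathcal E$. The implicit constants below do not depend on $D_0$.

The function $g(t,x,y)=f(t,x,y+d(t,x))$ has zero average in $y$ and satisfies
\[
\partial_tg+W_0\partial_yg=\Div F,\qquad|g|_0=|f|_0,\qquad|F|_0+|g|_1\lesssim|\nabla f|_0 .
\]
Let $r=\tau^{1/2}$, $g_r(x,y)=g(x+r,y)$ and $\chi(x)=-\sin(x+\frac\pi4+\frac r2)$. For $t\le\tau$,
\[
W_0(t,x+r)-W_0(t,x)=2\sin(r/2)\,\frac D\tau\rho\Big(\frac t\tau\Big)\chi(x).
\]
Put $I=\int\chi\,g_r\,\partial_y^{-1}g$, so that $|I|\le|f(0)|_0^2$. Integration by parts gives
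\[
\dot I=2\sin(r/2)\,\frac D\tau\rho\Big(\frac t\tau\Big)\int\chi^2g_rg+O(|\nabla f|_0^2).
\]
We have $2g_rg\ge g^2-(g_r-g)^2$, $|g_r-g|_0\le r|\nabla g|_0$ and $Dr=D_0$. Integrating over $[0,\tau]$, we obtain
\[
\int_0^\tau\frac1\tau\rho\Big(\frac t\tau\Big)\Big(\int\chi^2g^2\Big)dt\lesssim\mathcal E+D_0^{-1}|f(0)|_0^2 .
\]
Since $\chi$ does not depend on $y$, the shear does not contribute to $\frac d{dt}\int\chi^2g^2$. This derivative is therefore $O(|\nabla f|_0^2)$ on all of $[0,2\tau]$. It follows that
\[
\int\chi^2g(0)^2\lesssim\mathcal E+D_0^{-1}|f(0)|_0^2 .
\]
The same argument on $[\tau,2\tau]$ gives this bound with $\chi$ replaced by $\chi_1=-\sin(x-\frac\pi4+\frac r2)$. As $\chi^2+\chi_1^2=1$, adding the two bounds and taking $D_0$ large completes the proof.
\end{proof}

\end{document}
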